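\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title[A short proof of Goeritz's theorem]{A short proof of Goeritz's
theorem on the genus two Heegaard splitting of the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that four explicit elements generate the group of
automorphisms of the genus two Heegaard splitting of $S^3$. The main step
uses only cancellation in a free group and the cyclic order of the ends of
disjoint arcs in a punctured torus.
\end{abstract}

\maketitle

\section{Introduction}

Goeritz \cite{Go} proved in 1933 that the group $\HH$ of automorphisms of
the genus two Heegaard splitting of $S^3$ is finitely generated.
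Scharlemann \cite{Sc} put the theorem in its present form: three elements
$\alpha,\beta,\gamma$ that preserve a reducing sphere $P$, together with
any element $\delta$ that moves $P$ to a neighbor in the complex $\Gamma$
of reducing spheres, generate $\HH$. Akbas \cite{Ak} refined Scharlemann's
argument to get a finite presentation, and Palaparthi and Panda \cite{PP}
built a reduction algorithm on Akbas's lemmas. Cho \cite{Ch} recovered the
presentation by a different route. For the corresponding question in higher
genus see \cite{Po}, \cite{FS} and the recent preprint \cite{Ig}.

The work in both \cite{Sc} and \cite{Ch} lies in showing that a complex is
connected, and in both it is done by studying disks in the handlebodies.
Scharlemann's hard case requires auxiliary level spheres, three claims
about outermost disks, and the fact that $S^3$ contains no punctured lens
space. Cho proves a surgery theorem for primitive disks, using a
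characterization of such disks, the existence of dual pairs, and a theorem
on the form of primitive words in the free group of rank two.

This note gives a proof in which no intersections of disks are examined.
The circle of $P$ cuts the circle of any other reducing sphere into arcs in
two punctured tori. We show directly that there is always a meridional arc
on one side and a longitudinal arc on the other
(Proposition~\ref{prop:opposite}), so that the hard case of \cite{Sc} never
arises. The reason is brief. If there were no such pair, then cancellation
in the fundamental groups of the two handlebodies would force both ends of
a meridional arc, and both ends of a longitudinal arc, into the same half
of the boundary of one punctured torus. There is no room for this.

The surrounding framework is Scharlemann's: the stabilizer of $P$, the
induction on intersection number, and the banding construction of
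Proposition~\ref{prop:reduce}. The description of the neighbors of $P$ goes
back to Scharlemann and Thompson \cite[Lemma 2.5]{ST}. We prove everything
that we need from these sources. The statement of
Proposition~\ref{prop:opposite} also follows from \cite[Lemma 4]{Sc} and a
symmetry found by Akbas \cite[Proposition 1]{Ak}, but Akbas deduces that
symmetry from Goeritz's theorem. Curves are read as words in \cite{Ch}, and
a cancelling pair of letters is the algebraic form of a wave \cite{VKF}, a
tool used in \cite{Ak}. What is new here is the direct proof of
Proposition~\ref{prop:opposite}, along with the argument with antipodal
points in Lemma~\ref{lem:alternate}. We treat generators only, and do not
reprove the presentation of Akbas and Cho.

\section{The standard reducing sphere and its stabilizer}

In $S^3=\R^3\cup\{\infty\}$ take the two unit circles in the $xy$-plane
centered at $(\pm3,0,0)$, and join them by a segment of the $x$-axis. Let
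$V$ be a thin round neighborhood of this graph, let $W$ be the
complementary handlebody, and let $T=V\cap W$. The group $\HH$ consists of
the orientation-preserving homeomorphisms of $(S^3,V)$, up to isotopy
preserving $V$. Every isotopy of $T$ extends to such an isotopy.

A \emph{reducing sphere} $Q$ meets $T$ transversally in one essential
circle $q$, which we call a \emph{reducing curve}. Thus the reducing curves
are the essential circles in $T$ that bound disks in both $V$ and $W$, and
they separate $T$. For two reducing spheres, $Q\cdot Q'$ denotes the
geometric intersection number of their curves. The vertices of
Scharlemann's complex $\Gamma$ are the isotopy classes of reducing curves,
and two are adjacent when this number is $4$.

Throughout, $P$ is the reducing sphere $\{x=0\}\cup\{\infty\}$. Its curve
$c$ cuts $T$ into punctured tori $T_\pm=T\cap\{\pm x\ge0\}$. In $T_\pm$
there are circles $\mu_\pm$ and $\lambda_\pm$, meeting once, that bound
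disks in $V$ and in $W$ respectively. They form a basis of
$H_1(T_\pm)=H_1(T_\pm,c)\cong\Z^2$. Let $A$ be the cylinder
$T\cap\{|x|\le1\}$. The following three elements of $\HH$ preserve $P$.
\begin{itemize}
\item $\alpha$ is rotation by $\pi$ about the $x$-axis.
\item $\beta$ is the half twist that rotates each plane $\{x=t\}$ about the
$x$-axis, through an angle that is $0$ for $t\le-1$, is $\pi$ for $t\ge1$,
and is linear in between. On $T$, its square is a Dehn twist in $A$.
\item $\gamma$ is rotation by $\pi$ about the $y$-axis. It exchanges $T_+$
and $T_-$.
\end{itemize}

We use the following textbook facts about surfaces
\cite[Chapters 1 and 2]{FM}. Two transverse circles meet minimally if and
only if they form no bigon. An orientation-preserving homeomorphism of a
punctured torus that acts trivially on homology is isotopic to the
identity, if the boundary is allowed to rotate. A homeomorphism of an
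annulus that fixes the boundary pointwise is isotopic rel boundary to a
power of the Dehn twist. We also use the standard fact that a homeomorphism
of a handlebody that fixes the boundary pointwise is isotopic rel boundary
to the identity.

\begin{lemma}\label{lem:stabilizer}
If $h\in\HH$ preserves the isotopy class of $c$, then
$h\in\langle\alpha,\beta,\gamma\rangle$.
\end{lemma}

\begin{proof}
After an isotopy, and composition with $\gamma$ if necessary, $h$ preserves
each of $T_\pm$. It then preserves the kernels $\Z\mu_\pm$ and
$\Z\lambda_\pm$ of the maps from $H_1(T_\pm)$ to $H_1(V)$ and $H_1(W)$.
Since it preserves orientation, $h$ acts on each of $H_1(T_+)$ and
$H_1(T_-)$ by a sign. These signs are $(-,-)$ for $\alpha$ and $(-,+)$ for
$\beta$, so we may assume that they are $(+,+)$ for $h$. Then $h|T$ can be
isotoped to have support in $A$. After composing with a power of $\beta^2$
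and a further isotopy, $h$ is the identity on $T$, and hence is trivial in
$\HH$.
\end{proof}

\section{How two reducing spheres meet}

Fix a reducing sphere $Q$ with $P\cdot Q=2n>0$, and put its curve $q$ in
minimal position with $c$. Then $q$ meets each of $T_\pm$ in $n$ essential
arcs. Identify $c$ with $\R/2n\Z$ so that $q\cap c$ is the set of integer
points. For an integer point $i$, let $v_\pm(i)\in H_1(T_\pm,c)$ be the
class of the arc of $q\cap T_\pm$ that has an end at $i$, oriented away
from $i$.

\begin{lemma}\label{lem:turn}
Let $v$ be either $v_+$ or $v_-$.
\begin{enumerate}
\item Each $v(i)$ is primitive, and $|\det(v(i),v(j))|\le1$ for all $i,j$.
Arcs whose classes agree up to sign are parallel.
\item As $i$ goes once around $c$, the direction of $v(i)$ goes once around
the origin, possibly pausing but never turning back. Moreover
$v(i+n)=-v(i)$.
\end{enumerate}
\end{lemma}

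\begin{proof}
Shrink the boundary of the punctured torus to a point. Cutting the
resulting torus along one of the arcs gives an annulus. Cutting this along
a spanning arc gives a square; we use an arc of $q$ for the second cut
unless they are all parallel. Every arc of $q$ is now parallel to a side or
a diagonal of the square, and the two diagonals cannot both occur. So there
is a basis $e,f$ of $\Z^2$ such that the ends fall into six consecutive
blocks, some perhaps empty, on which $v$ takes the values
\[
 e,\quad e+f,\quad f,\quad -e,\quad -e-f,\quad -f .
\]
Opposite blocks are the two ends of one parallel family, so they have the
same size. Both statements follow.
\end{proof}

Call a properly embedded arc in $T_+$ \emph{meridional} if its class is
$\pm\mu_+$, and \emph{longitudinal} if its class is $\pm\lambda_+$. Use the
same terms in $T_-$.

Collapsing the disk $P\cap V$ to a point exhibits $\pi_1(V)$ as the free
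group on $\lambda_+,\lambda_-$, and turns an arc of class
$m\mu_\pm+l\lambda_\pm$ into a loop representing $\lambda_\pm^{\,l}$. So the
successive arcs of $q$ spell a word
\[
 \lambda_+^{l_1}\lambda_-^{l_2}\cdots
 \lambda_+^{l_{2n-1}}\lambda_-^{l_{2n}}=1\quad\text{in }\pi_1(V),
\]
in which the zero exponents come exactly from the meridional arcs. In the
same way they spell a word
\[
 \mu_+^{m_1}\mu_-^{m_2}\cdots
 \mu_+^{m_{2n-1}}\mu_-^{m_{2n}}=1\quad\text{in }\pi_1(W),
\]
in which the zero exponents come exactly from the longitudinal arcs.

\begin{prop}\label{prop:opposite}
The curve $q$ has a meridional arc on one side of $c$ and a longitudinal
arc on the other.
\end{prop}

\begin{proof}
A nonempty reduced word is nontrivial, so each of the two words has a zero
exponent. Thus $q$ has arcs of both kinds. If the proposition fails, all
arcs of both kinds lie on one side, say in $T_-$.

Then each $v_+(i)$ has both coordinates nonzero. Two such integer vectors
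in adjacent quadrants have determinant at least $2$ in absolute value. By
Lemma~\ref{lem:turn}, therefore, the values of $v_+$ lie in two opposite
open quadrants: in one for $i$ in a set $I$ of $n$ consecutive points, and
in the other for $i\in I+n$.

The first word contains two adjacent letters that cancel. Since every arc
in $T_+$ contributes a nonzero power of $\lambda_+$, these letters come
from two arcs in $T_+$ joined by a meridional arc in $T_-$. Say that this
arc runs from $i$ to $j$. The arcs before and after it have classes
$-v_+(i)$ and $v_+(j)$, so cancellation means that the
$\lambda_+$-coordinates of $v_+(i)$ and $v_+(j)$ have the same sign. Hence
$i$ and $j$ both lie in $I$, or both lie in $I+n$. Now
$\{v_-(i),v_-(j)\}=\{\mu_-,-\mu_-\}$, and translation by $n$ changes the
sign of $v_-$. So in either case $v_-$ takes both values $\pm\mu_-$ on $I$.

The same argument, applied to the second word, shows that $v_-$ takes both
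values $\pm\lambda_-$ on the same set $I$. But $I$ consists of $n$
consecutive points, so by Lemma~\ref{lem:turn}(2) the set $v_-(I)$ lies in
a closed half-plane bounded by a line through the origin. No such
half-plane contains all four of $\pm\mu_-,\pm\lambda_-$.
\end{proof}

\begin{lemma}\label{lem:alternate}
There are a meridional arc $u$ and a longitudinal arc $w$, on opposite
sides of $c$, whose four ends are distinct and alternate around $c$. One of
the two lies in $q$, and the other either lies in $q$ or misses $q$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:opposite} and symmetry, we may suppose that $q$
has meridional arcs in $T_+$ and longitudinal arcs in $T_-$. By
Lemma~\ref{lem:turn} the former make up one parallel family, whose ends
fill a block of consecutive integers and its translate by $n$. Let
$a\in\frac12\Z$ be the midpoint of the block. Fill in the strips between
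these arcs with more parallel arcs. We obtain meridional arcs $u_t$ joining
$a+t$ to $a+n-t$, where $a+t$ ranges over the interval spanned by the
block. The arc $u_t$ lies in $q$ if $a+t$ is an integer, and misses $q$
otherwise. In the same way we obtain $b\in\frac12\Z$ and longitudinal arcs
$w_t\subset T_-$ joining $b+t$ to $b+n-t$.

Suppose that $a\equiv b\pmod n$. Replacing a block by its translate, we may
take $a=b$. Choose $t\in\{0,\frac12\}$ so that $a+t$ is an integer. Then
$u_t\cup w_t$ is a circle in $q$, so it is all of $q$. This is impossible,
since it represents $\lambda_-^{\pm1}$ in $\pi_1(V)$.

So the ends of $u_0$ and of $w_0$ are two different antipodal pairs on $c$,
and therefore they alternate. If $a$ or $b$ is an integer, take $u=u_0$ and
$w=w_0$. If neither is, then the two pairs are at least $1$ apart, and we
take $u=u_{1/2}$ and $w=w_0$.
\end{proof}

\begin{prop}\label{prop:reduce}
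Some reducing sphere $R$ satisfies $P\cdot R=4$ and $R\cdot Q<P\cdot Q$.
\end{prop}

\begin{proof}
Take $u$ and $w$ from Lemma~\ref{lem:alternate}, say with $u\subset T_+$.
Let $N_u\subset T_+$ and $N_w\subset T_-$ be disjoint thin bands around
them, with sides that miss $q$. Transfer $N_u$ from $T_+$ to $T_-$, and
$N_w$ from $T_-$ to $T_+$. This divides $T$ into two new surfaces $T'_\pm$,
with common boundary $r$.

Removing $N_u$ from $T_+$ leaves an annulus whose core is isotopic to
$\mu_+$. Each of its boundary circles contains one of the two intervals of
$c-N_u$. Since the ends of $u$ and $w$ alternate, $N_w$ joins one boundary
circle to the other. So $T'_+$ is a punctured torus, and $r$ is a band sum
of two copies of $\mu_+$, which bounds a disk in $V$. Likewise $T'_-$ is a
punctured torus, and $r$ is a band sum of two copies of $\lambda_-$, which
bounds a disk in $W$. Hence $r$ is the curve of a reducing sphere $R$.

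The curve $r$ runs alternately along the sides of $N_u$ and of $N_w$,
joined by four intervals of $c$. It meets $q$ only at those points of
$c\cap q$ that are not ends of $u$ or $w$, so $R\cdot Q\le 2n-2$. After a
small isotopy $r$ crosses $c$ in four points, which cut it into essential
arcs. There is then no bigon, so $P\cdot R=4$.
\end{proof}

\section{Four generators}

Proposition~\ref{prop:opposite} also identifies the neighbors of $P$.

\begin{lemma}\label{lem:neighbors}
If $Q,Q'$ are reducing spheres with $P\cdot Q=P\cdot Q'=4$, then some
element of $\langle\beta,\gamma\rangle$ carries the curve $q$ of $Q$ to the
curve $q'$ of $Q'$, up to isotopy.
\end{lemma}

\begin{proof}
The curve $q$ has two arcs on each side of $c$. Their classes sum to zero,
because $q$ separates $T$, so they are parallel. By
Proposition~\ref{prop:opposite}, after applying $\gamma$ to $q$ if
necessary, the arcs in $T_+$ are meridional and those in $T_-$ are
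longitudinal. Arrange the same for $q'$.

Fix a pair of longitudinal arcs in $T\cap\{x\le-1\}$, and an
$\alpha$-invariant pair of meridional arcs in $T\cap\{x\ge1\}$. (For the
latter, take a copy on each side of the arc that lies in the plane $y=0$.)
After isotopy, each of $q,q'$ consists of these four arcs and four arcs
that span $A$. Up to isotopy, the ways to fill in four disjoint spanning
arcs give a sequence of closed $1$-manifolds $q_k$, $k\in\Z$, where
$q_{k+1}$ is obtained from $q_k$ by advancing the end of each spanning arc
one place around the circle $T\cap\{x=1\}$. If we advance in the direction
in which $\beta$ twists, then $\beta(q_k)=q_{k+2}$.

On each circle of $\partial A$ the fixed arcs join the four ends in two
adjacent pairs. So the number of components of $q_k$ alternates between one
and two. As $q$ and $q'$ are both connected, their indices have the same
parity, and they differ by a power of $\beta$.
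\end{proof}

\begin{theorem}[Goeritz, Scharlemann]
For every $\delta\in\HH$ with $P\cdot\delta(P)=4$, the elements
$\alpha,\beta,\gamma,\delta$ generate $\HH$.
\end{theorem}

\begin{proof}
Let $G=\langle\alpha,\beta,\gamma,\delta\rangle$, and regard curves up to
isotopy. We show by induction on $P\cdot Q$ that the curve $q$ of every
reducing sphere $Q$ lies in the orbit $Gc$. If $P\cdot Q=0$ then $q=c$,
since a separating circle in a punctured torus either bounds a disk or is
parallel to the boundary. Otherwise take $R$, with curve $r$, from
Proposition~\ref{prop:reduce}. Lemma~\ref{lem:neighbors}, applied to
$\delta(P)$ and $R$, gives $g\in G$ with $g(c)=r$. Then
\[
 P\cdot g^{-1}(Q)=R\cdot Q<P\cdot Q .
\]
By induction $g^{-1}(q)\in Gc$, and so $q\in Gc$.

Now let $h\in\HH$. Since $h(c)$ is a reducing curve, $h(c)=g(c)$ for some
$g\in G$. By Lemma~\ref{lem:stabilizer}, $g^{-1}h\in G$. Hence $h\in G$.
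\end{proof}

Several choices of $\delta$ are described in \cite[Section 4]{Sc}, among
them a handle slide and a rotation of order three. For any such choice,
each of the four generators moves the vertex $c$ of $\Gamma$ a distance at
most one, and we have seen that every vertex lies in $Gc$. So the proof
also shows that $\Gamma$ is connected.

\begin{thebibliography}{VKF}

\bibitem[Ak]{Ak} E. Akbas, \emph{A presentation for the automorphisms of
the 3-sphere that preserve a genus two Heegaard splitting}, Pacific J.
Math. \textbf{236} (2008), 201--222; arXiv:math/0504519.

\bibitem[Ch]{Ch} S. Cho, \emph{Homeomorphisms of the 3-sphere that preserve
a Heegaard splitting of genus two}, Proc. Amer. Math. Soc. \textbf{136}
(2008), 1113--1123.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class
groups}, Princeton Mathematical Series 49, Princeton University Press,
2012.

\bibitem[FS]{FS} M. Freedman and M. Scharlemann, \emph{Powell moves and the
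Goeritz group}, arXiv:1804.05909.

\bibitem[Go]{Go} L. Goeritz, \emph{Die Abbildungen der Brezelfl\"ache und
der Vollbrezel vom Geschlecht 2}, Abh. Math. Sem. Univ. Hamburg \textbf{9}
(1933), 244--259.

\bibitem[Ig]{Ig} D. Iguchi, \emph{A proof of Powell's conjecture on the
Goeritz group of $S^3$}, arXiv:2605.21905.

\bibitem[PP]{PP} S. Palaparthi and S. Panda, \emph{Describing elements of
the genus-2 Goeritz group of $S^3$}, arXiv:1912.08894.

\bibitem[Po]{Po} J. Powell, \emph{Homeomorphisms of $S^3$ leaving a
Heegaard surface invariant}, Trans. Amer. Math. Soc. \textbf{257} (1980),
193--216.

\bibitem[Sc]{Sc} M. Scharlemann, \emph{Automorphisms of the 3-sphere that
preserve a genus two Heegaard splitting}, Bol. Soc. Mat. Mexicana (3)
\textbf{10} (2004), 503--514; arXiv:math/0307231.

\bibitem[ST]{ST} M. Scharlemann and A. Thompson, \emph{Unknotting tunnels
and Seifert surfaces}, Proc. London Math. Soc. (3) \textbf{87} (2003),
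523--544.

\bibitem[VKF]{VKF} I. A. Volodin, V. E. Kuznetsov and A. T. Fomenko,
\emph{The problem of discriminating algorithmically the standard
three-dimensional sphere}, Russian Math. Surveys \textbf{29} (1974), no.~5,
71--172.

\end{thebibliography}

\end{document}
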